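\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\slk}{\mathrm{sl}}
\newcommand{\lk}{\mathrm{link}}
\newcommand{\wind}{\mathrm{wind}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Finite energy foliations from a pencil of lines]{Finite energy foliations from a pencil of lines:\\ a short proof of the Liu--Salom\~ao criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Salom\~ao gave a criterion for an interior orbit of index at least $3$ and hyperbolic boundary orbits of index $2$ to bind a finite energy foliation of a lens space with balls removed. We prove this criterion without Bishop families and without gluing. The leaf through any given point is obtained by stretching the neck of a pencil of lines in $\C P^2$, one of which contains the cylinder over the interior orbit. The proof also lowers the action threshold in the hypothesis, and it gives a foliation without perturbing the almost complex structure. A perturbation is needed only to make the leaves planes and cylinders.
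\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite energy foliation fills the symplectization of a contact three-manifold with punctured pseudo-holomorphic curves. It projects to a system of surfaces which are transverse to the Reeb flow and bounded by finitely many periodic orbits, the binding. In concrete Hamiltonian systems one wants to prescribe the binding, and one cannot assume that the flow is nondegenerate.

The main abstract theorem of Liu and Salom\~ao \cite[Theorem 1.3]{LS} is a criterion of this kind. It underlies their results on the restricted three-body problem and on Hill's lunar problem \cite{LS,LS2,LS3}. In this paper we give a shorter proof of that theorem, in a somewhat stronger form. We do not revisit the applications.

\subsection{The setting}

Let $\alpha$ be a contact form defining the standard contact structure $\xi$ on the lens space $L(p,q)=S^3/\Z_p$, and let $\mathcal R$ be its Reeb vector field. Periodic orbits may be multiply covered. We write $\A(P)$ for the action of an orbit $P$, and $\rho(P)$ for its rotation number when $P$ is contractible. An almost complex structure $J$ on the symplectization is \emph{adapted} if it is $\R$-invariant, maps $\partial_a$ to $\mathcal R$, and restricts to a $d\alpha$-compatible complex structure on $\xi$.

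Let $\M\subset L(p,q)$ be the complement of $l$ open balls with disjoint closures, bounded by spheres $\Sh_1,\dots,\Sh_l$ of class $C^1$. Fix an adapted $J$ on $\R\times\M$. We make the following assumptions throughout.
\begin{itemize}
\item[(A1)] Each $\Sh_j$ contains a hyperbolic orbit $P_{2,j}$ with $\rho(P_{2,j})=1$, called a \emph{Lyapunov orbit}. The two hemispheres of $\Sh_j\setminus P_{2,j}$ are transverse to $\mathcal R$, and they are the embedded projections of finite energy $J$-holomorphic planes asymptotic to $P_{2,j}$.
\item[(A2)] There is a simple orbit $P_3\subset\M\setminus\partial\M$ which bounds a $p$-disk $\mathcal D$, has self-linking number $-1/p$, and satisfies $\rho(P_3^p)>1$.
\end{itemize}
Here a $p$-disk is an immersed disk whose boundary covers $P_3$ exactly $p$ times and whose interior is embedded in the complement of $P_3$. Put $\mathcal P=\{P_3,P_{2,1},\dots,P_{2,l}\}$.

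\begin{defi}\label{def_fol}
A finite energy foliation adapted to $\alpha$, $\mathcal P$ and $J$ is an $\R$-invariant foliation of $\R\times\M$ by embedded $J$-holomorphic punctured spheres of uniformly bounded energy, with the following properties. The cylinders over the orbits of $\mathcal P$ and the planes over the hemispheres are leaves. Every leaf other than those cylinders has exactly one positive puncture, is asymptotic to covers of distinct orbits of $\mathcal P$, and projects to a properly embedded surface in $\M\setminus\bigcup\mathcal P$ transverse to $\mathcal R$. These surfaces foliate $\M\setminus\bigcup\mathcal P$.
\end{defi}

The projected foliation is called weakly convex in \cite{LS}. No transverse regularity is specified there. Our foliations have continuous charts whose plaques vary continuously in the $C^\infty$ topology.

\subsection{The main result}

For $C>0$, let $\mathcal P'(C)$ be the set of contractible periodic orbits $P'\subset\M\setminus(\partial\M\cup P_3)$ such that
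\[
\rho(P')=1,\qquad \lk(P',P_3^p)=0,\qquad \A(P')\le C.
\]

\begin{thm}[Liu--Salom\~ao \cite{LS}]\label{thm_LS}
If $\mathcal P'\big(\int_{\mathcal D}|d\alpha|\big)=\emptyset$, then there is an adapted $J'$, arbitrarily $C^\infty$-close to $J$ and equal to $J$ near $\partial\M$, and a finite energy foliation adapted to $\alpha$, $\mathcal P$ and $J'$ whose leaves are planes and cylinders.
\end{thm}

By Stokes' theorem, $\A(P_3^p)\le\int_{\mathcal D}|d\alpha|$. Hence Theorem \ref{thm_LS} is contained in the following statement, which is the one we prove.

\begin{thm}\label{thm_main}
Assume that $\mathcal P'(\A(P_3^p))=\emptyset$.
\begin{itemize}
\item[(i)] There is a finite energy foliation adapted to $\alpha$, $\mathcal P$ and $J$. The projected leaves in $\M\setminus(\partial\M\cup P_3)$ have their positive end at $P_3^p$, and they form a circle. For each $j$, exactly one of them has an end at $P_{2,j}$.
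\item[(ii)] There is an adapted $J'$, arbitrarily $C^\infty$-close to $J$ and equal to $J$ near $\partial\M$, for which this circle consists of $l$ cylinders and $l$ open intervals of planes.
\end{itemize}
\end{thm}

The proof in \cite{LS} goes by continuation. A Bishop family with boundary on $\mathcal D$ is followed until it breaks at a Lyapunov orbit. It is restarted by gluing, and a uniqueness theorem for disks shows that the new family advances. This eventually gives one plane. The foliation is grown from that plane by a second round of breaking and gluing, and it is assembled once more after the passage to degenerate forms.

We start instead from a family which already fills the space. The orbit $P_3$ lifts to a Hopf fiber $K\subset S^3$, so $\R\times K$ lies in a line $\ell\subset\C P^2$. We stretch the neck along $S^3$ while keeping $\ell$ holomorphic, and take a pencil containing $\ell$. The lines passing near $K$ break along $K$. Intersection numbers with two small disks then give what we need. The first disk shows that the curve below $K$ has negative ends only at Lyapunov orbits (Lemma \ref{lem_noZ}). The second shows that the line through any interior point also breaks along $K$ (Proposition \ref{prop_nondeg}). So there is a leaf through every point, and this property passes to degenerate forms by a rescaling argument.

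\subsection{Related works}

Stretching a pencil of lines is the method by which Hofer, Wysocki and Zehnder \cite{HWZ5} constructed finite energy foliations of the tight three-sphere, for generic data and with no control of the binding. Open books with a prescribed binding were obtained from Bishop families in \cite{Hr,HS,HLS}, and our planes are the fast planes of Hryniewicz \cite{Hr}. Keeping the cylinder over a prescribed orbit holomorphic in a cobordism is a device of Hryniewicz, Salom\~ao and Wysocki \cite{HSW}. Foliations with prescribed index-$2$ orbits appear in \cite{dPS,dPHKS}.

Several auxiliary arguments below are adapted from earlier work, and we prove them in full. The use of the boundary spheres as barriers and the uniqueness of ends at a Lyapunov orbit come from \cite{dPS,LS}. The disjointness of leaves follows \cite{HWZ2}, and the propagation of winding bounds through a building follows \cite{HS}. The reason for exponential decay at a degenerate binding goes back to \cite{HWZ4}, and the perturbation argument of Lemma \ref{lem_linked} is taken from \cite{LS}. What is new is the way the pencil is used in Section \ref{sec_pencil}. No result of \cite{LS}, and no existence theorem for finite energy foliations or global surfaces of section, is used.

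\section{Preliminaries}

In this section $\alpha$ defines the standard contact structure $\xi$ on $S^3$, and $J$ is adapted to $\alpha$. Winding numbers, rotation numbers and indices refer to a global trivialization of $\xi$.

\subsection{The asymptotic operator}

Let $A_\gamma$ be the asymptotic operator of a periodic orbit $\gamma$. We recall its properties from \cite{HWZ2}. Eigenfunctions vanish nowhere, and their winding number is a non-decreasing function $\wind(\lambda)$ of the eigenvalue. Each integer is the winding number of exactly two eigenvalues, counted with multiplicity. Independent eigenfunctions with the same winding number are pointwise independent. Moreover,
\begin{equation}\label{eq_rho}
\lambda\le0\ \Longrightarrow\ \wind(\lambda)\le\rho(\gamma),\qquad\qquad \lambda\ge0\ \Longrightarrow\ \wind(\lambda)\ge\rho(\gamma).
\end{equation}
If $\gamma$ is hyperbolic and $\rho(\gamma)\in\Z$, the two eigenvalues with winding number $\rho(\gamma)$ have opposite signs. If $\gamma$ is nondegenerate, its Conley--Zehnder index is $\mu(\gamma)=\lfloor\rho(\gamma)\rfloor+\lceil\rho(\gamma)\rceil$. Finally, $\rho(\gamma^m)=m\rho(\gamma)$, and $\rho$ is continuous under convergence of orbits and contact forms.

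\subsection{Finite energy curves}

By a \emph{curve} we mean a nonconstant finite energy $J$-holomorphic map $\tilde u=(a,u):\C\setminus\Gamma\to\R\times S^3$, where $\infty$ is a positive puncture and $\Gamma$ is a finite set of negative punctures. It is \emph{trivial} if $u^*d\alpha\equiv0$, in which case it covers the cylinder over an orbit. By \cite{Ho}, every sequence of circles shrinking to a puncture has a subsequence whose images converge to a periodic orbit. All these limits have the same action. We say that the end is \emph{at} $\gamma$ if $\gamma$ is the only limit. This is automatic when one limit is nondegenerate.

\begin{thm}[Hofer--Wysocki--Zehnder \cite{HWZ1}, Siefring \cite{Si}]\label{thm_asymp}
An end at a nondegenerate orbit $\gamma=(x,\tau)$ is a graph $(s,t)\mapsto(\tau s,\exp_{x(\tau t)}\zeta(s,t))$, with $\zeta(s,t)\in\xi$, $t\in\R/\Z$ and $|s|$ large. Either $\zeta\equiv0$, or
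\begin{equation}\label{eq_asymp}
\zeta(s,t)=e^{\lambda s}(\eta(t)+o(1)),
\end{equation}
where $\eta$ is an eigenfunction of $A_\gamma$ with eigenvalue $\lambda$. Here $\lambda<0$ at a positive end and $\lambda>0$ at a negative end. The same alternative holds for the difference $\zeta-\zeta'$ of two ends of the same sign at $\gamma$.
\end{thm}

We call $e^{\lambda s}\eta$ the \emph{leading term} and $\wind(\lambda)$ the \emph{winding} of the end. Translating the curve by $c\in\R$ multiplies the leading term by $e^{-\lambda c/\tau}$.

Let $\pi:TS^3\to\xi$ be the projection along $\mathcal R$. Suppose that all ends of a curve satisfy \eqref{eq_asymp}, with windings $w_z$. By \cite{HWZ2}, the zeros of $\pi\circ du$ count positively, and their number is
\begin{equation}\label{eq_wind}
\wind_\pi(\tilde u)=(w_\infty-1)-\sum_{z\in\Gamma}(w_z-1)\ \ge\ 0.
\end{equation}

Intersections between distinct local branches of holomorphic curves are isolated and have positive index \cite[Appendix E]{MS}. In particular, they survive $C^0$-small perturbations. Let $u_R$ denote the slice $u(a^{-1}(R))$, oriented as the boundary of $\{a\le R\}$. If two curves do not meet at the heights $R<R'$, then their intersection number in $[R,R']\times S^3$ is
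\begin{equation}\label{eq_int}
\lk(u_{R'},v_{R'})-\lk(u_R,v_R).
\end{equation}
To evaluate it, let $P$ be a simple orbit, and consider disjoint loops given by small sections $\zeta$ over $P^m$ and $\zeta'$ over $P$. Their linking number is
\begin{equation}\label{eq_link}
\wind(\zeta-\zeta')+m\,\slk(P).
\end{equation}

\subsection{Lines and transverse unknots}

Besides the SFT compactness theorem \cite{BEHWZ,CM} and standard Fredholm theory, which we recall where they are needed, we use two classical results.

\begin{thm}[Gromov {\cite[2.4.A]{Gr}}, see also \cite{Sik}]\label{thm_gromov}
Equip $\C P^2$ with a tame almost complex structure, and call a holomorphic sphere of degree one a line. Lines are embedded, and two distinct lines meet once, transversely. Two distinct points lie on a unique line, which depends smoothly on them. The lines through a point $o$ are, away from $o$, the fibers of a submersion $\C P^2\setminus\{o\}\to S^2$.
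\end{thm}

\begin{thm}[Eliashberg \cite{El}]\label{thm_eliashberg}
Every transverse unknot in $(S^3,\xi)$ with self-linking number $-1$ is taken to $S^1\times\{0\}$ by a contact isotopy.
\end{thm}

\section{Proof of Theorem \ref{thm_main}}

We first lift the problem to $S^3$. The $p$-disk cuts the boundary of a thin tube around $P_3$ in an embedded circle of class $(p,r)$, so $r$ is prime to $p$. The $p$-disk is a cycle modulo $p$, and a longitude of $P_3$ meets it $\pm r$ times. Thus $P_3$ generates $\pi_1(L(p,q))$, and its preimage $K\subset S^3$ is a simple orbit with action $T:=\A(P_3^p)$ and $\rho(K)>1$. The $p$ lifts of $\mathcal D$ are embedded disks bounded by $K$. Counting intersections with them gives $\slk(K)=p\,\slk(P_3)=-1$. It also shows that a loop has zero linking number with $K$ if and only if its projection has zero linking number with $P_3^p$.

Extend $J$ over the balls, and lift $\alpha$ and $J$ without changing notation. Let $M\subset S^3$ be the preimage of $\M$, and consider the connected open set
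\[
N:=M\setminus(\partial M\cup K).
\]
Each of the $pl$ spheres of $\partial M$ satisfies (A1). The hypothesis of Theorem \ref{thm_main} becomes:
\begin{itemize}
\item[(H)] No periodic orbit $\gamma\subset N$ satisfies $\rho(\gamma)=1$, $\lk(\gamma,K)=0$ and $\A(\gamma)\le T$.
\end{itemize}
The $\Z_p$-symmetry plays no role until Section \ref{sec_foliation}.

\subsection{Boundary spheres and pages}

The flow is transverse to the hemispheres. So a periodic orbit contained in $M$ either lies in $N$, or covers $K$, or covers a Lyapunov orbit.

Let $P$ be the Lyapunov orbit of a sphere $\Sh\subset\partial M$. Let $\eta_-$ and $\eta_+$ be eigenfunctions of $A_P$ with winding number $1$, for the negative and the positive eigenvalue respectively. By \eqref{eq_rho} and \eqref{eq_wind}, the two planes over $\Sh$ have winding $1$. Their leading eigenfunctions are therefore multiples of $\eta_-$, with opposite signs because $\Sh$ is of class $C^1$. Their slices do not link $P$, so $\slk(P)=-1$ by \eqref{eq_link}.

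\begin{lem}\label{lem_shield}
Let $\tilde u$ be a curve.
\begin{itemize}
\item[(i)] If its positive end is at $K$, then $u$ takes values in $M\setminus\partial M$.
\item[(ii)] If its positive end is at a cover $P^m$ of the Lyapunov orbit of $\Sh$, then $u$ takes values in $\Sh$.
\end{itemize}
\end{lem}

\begin{proof}
In case (i), let $\Sh$ be any boundary sphere. In case (ii), suppose that the image of $u$ is not contained in $\Sh$. Let $\tilde h$ be any translate of one of the two planes over $\Sh$. Its slices at very negative heights are empty. By \eqref{eq_int}, its intersection number with $\tilde u$ is $\lk(u_R,h_R)$ for large $R$. In case (i) this is zero, since $h_R$ bounds a disk in $\Sh$. In case (ii) it is $w-m$, where $w$ is the winding of the difference of the two ends, and $w\le m$ by \eqref{eq_rho}.

By positivity, the intersection number vanishes in both cases, so $u$ misses the hemispheres. It also misses $P$. Indeed, an isolated intersection with $\R\times P$ would give a small loop in the image of $u$ which links $P$, and hence crosses a hemisphere. This proves (i).

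In case (ii) we now have $\lk(u_R,P)=0$. So the end has winding $m$, and its leading eigenfunction is a multiple of the $m$-fold cover of $\eta_-$. Choose the hemisphere and the translation so that the $m$-fold cover of $\tilde h$ has the same leading term as $\tilde u$. The difference of the ends then has a smaller eigenvalue. Hence $w<m$, and the intersection number is negative, a contradiction.
\end{proof}

\begin{defi}
A curve $\tilde u$ is \emph{unlinked} if $u$ misses $K$ and maps every loop in $\C\setminus\Gamma$ to a loop having zero linking number with $K$. A \emph{page} is an unlinked curve in $\R\times N$ whose positive end is at $K$ and whose negative ends, if any, are at covers of Lyapunov orbits.
\end{defi}

The pages will be the interior leaves. Since $K$ may be degenerate, their positive ends are not covered by Theorem \ref{thm_asymp}.

\begin{lem}\label{lem_decay}
The positive end of a page satisfies \eqref{eq_asymp} with $\lambda<0$ and winding $1$.
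\end{lem}

\begin{proof}
Take tubular coordinates $(\vartheta,z)\in\R/\Z\times\C$ around $K$, compatible with the trivialization of $\xi$, and a holomorphic coordinate $s+it$ on the end. As in \cite{HWZ1}, the $z$-component of the page solves a linear system
\begin{equation}\label{eq_linear}
z_s+I(s,t)z_t+S(s,t)z=0,\qquad I^2=-1.
\end{equation}
The coefficients are $C^\infty$-bounded. Along any sequence $s_k\to\infty$ they subconverge, up to a shift in $t$, to those of $\partial_s-A_K$. Since the page is unlinked, $z$ never vanishes, and $z(s,\cdot)$ has winding number $1$ by \eqref{eq_link}.

Choose $\delta>0$ such that $A_K$ has no eigenvalue in $[-\delta,0)$. The function $g(s)=\max_t|z(s,t)|$ tends to zero. Suppose that $g(s)e^{\delta s}$ is unbounded, and let $s_k$ maximize $g(s)e^{\delta\min(s,k)}$. Then $s_k\to\infty$, and
\[
|z(s_k+s,t)|/g(s_k)\le\max(1,e^{-\delta s}).
\]
By elliptic estimates, the maps $z(s_k+\cdot,\cdot)/g(s_k)$ subconverge to a nonzero solution of $\zeta_s=A_K\zeta$ on $\R\times\R/\Z$ with the same bound. Only eigenvalues in $[-\delta,0]$ can occur in its expansion, so $\zeta\in\ker A_K$. Thus $\zeta$ vanishes nowhere and has winding number $1$. This contradicts \eqref{eq_rho}, since $\rho(K)>1$.

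Therefore $z$ decays exponentially with all derivatives. So does $\bar\partial(a+iT\vartheta)$, and hence $a+iT\vartheta-T(s+it)$ converges exponentially to a constant, which we may take to be zero. Now \eqref{eq_linear} differs from $z_s=A_Kz$ by exponentially small coefficients. Expanding in eigenfunctions, we find that either \eqref{eq_asymp} holds with $\lambda<0$, or $z$ decays faster than every exponential. The latter is impossible: in a frame where $I=i$, dividing \eqref{eq_linear} by $z$ shows that $\frac{d}{ds}\int_0^1\log|z|\,dt$ is bounded.
\end{proof}

\begin{prop}\label{prop_pages}
The following statements hold.
\begin{itemize}
\item[(i)] All ends of a page $\tilde u$ are simply covered and have winding $1$. The map $u$ is a proper embedding into $N$, transverse to $\mathcal R$.
\item[(ii)] Two pages whose projections meet agree up to translation and reparametrization.
\item[(iii)] Up to translation, at most one end of at most one page is at a given Lyapunov orbit.
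\end{itemize}
\end{prop}

\begin{proof}
By \eqref{eq_rho}, a negative end of multiplicity $m$ has winding at least $m$. Since $w_\infty=1$, formula \eqref{eq_wind} shows that all multiplicities and windings equal $1$, and that $\pi\circ du$ has no zeros. So $u$ is an immersion transverse to $\mathcal R$. The curve $\tilde u$ is somewhere injective, because its positive end is simply covered.

Let $\tilde u,\tilde v$ be pages, possibly equal, and let $\tilde v^c$ be the translate of $\tilde v$ by $c$. For all but finitely many $c$, no end of $\tilde v^c$ has the same leading term as an end of $\tilde u$. The difference of two ends at a common orbit then has winding $1$, so their slices do not link, by \eqref{eq_link}. Distinct Lyapunov orbits do not link either. By \eqref{eq_int}, $\tilde u$ and $\tilde v^c$ are disjoint for these $c$.

An isolated intersection of two branches would persist under small changes of $c$. So there is none, for any $c$. This proves (ii) and shows that $\tilde u$ has no double points. Moreover, $\tilde u$ and $\tilde u^c$ are disjoint for every $c\ne0$, because their positive ends have different leading terms. Thus $u$ is injective, and (i) follows.

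Suppose that two different ends are at the Lyapunov orbit $P\subset\Sh$. By (i) and (ii), their projections are disjoint. Their leading eigenfunctions are multiples of $\eta_+$, which is transverse to $\Sh$, and both point into $M$. After translating one end, the leading terms agree. The difference then has winding at least $2$, so the two slices at a very negative height are linked. On the other hand, the first slice can be pushed along its end onto $P$ without meeting the second, and the second does not link $P$. This contradiction proves (iii).
\end{proof}

\subsection{The pencil of lines}\label{sec_pencil}

This subsection contains the main step.

\begin{prop}\label{prop_nondeg}
If $\alpha$ is nondegenerate and satisfies {\rm(H)}, then every point of $N$ lies on the projection of a page.
\end{prop}

By Theorem \ref{thm_eliashberg} we may assume that $K=S^1\times\{0\}$. Identify $(\R\times S^3,d(e^a\alpha))$ with $\C^2\setminus\{0\}$ in the usual radial way. Regard a large ball containing $\{a\le1\}$ as the complement of a line $\ell_\infty$ in $\C P^2$. The part of $\R\times K$ in this ball lies in a line $\ell$. The collar $[-1,1]\times S^3$ separates $\C P^2$ into a \emph{filling}, which contains the origin, and a \emph{cap}, which contains $\ell_\infty$.

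Choose a compatible almost complex structure on $\C P^2$ which equals $J$ on the collar and makes $\ell$ and $\ell_\infty$ holomorphic. Take it generic on the complement of $\ell$ in the open filling. Then every somewhere injective finite energy plane in the completed filling which meets this open set has non-negative Fredholm index \cite{HWZ3,Dr}, \cite[Lecture 7]{We}. We claim that
\begin{equation}\label{eq_filling}
\text{the asymptotic orbit $\gamma$ of any finite energy plane in the completed filling has $\rho(\gamma)>0$.}
\end{equation}
Every plane covers a somewhere injective one, so it suffices to consider those. If the plane lies in $\ell$, then $\gamma$ covers $K$. If it lies in the cylindrical end, then $\rho(\gamma)\ge1$ by \eqref{eq_rho} and \eqref{eq_wind}. Otherwise its index $\mu(\gamma)-1$ is non-negative, which gives $\rho(\gamma)>0$.

Now replace the collar by the neck $[-n,n]\times S^3$, equipped with $J$. The result is again a tame almost complex $\C P^2$, in which $\ell$ and $\ell_\infty$ are lines. Let $\pi_n$ be the map to $S^2=\C\cup\{\infty\}$ given by Theorem \ref{thm_gromov} for the point $\ell\cap\ell_\infty$, with $\ell$ over $0$ and $\ell_\infty$ over $\infty$. From now on, \emph{line} means a member of this pencil. The map $\pi_n$ sends a meridian of $\ell$ to a loop winding once around $0$. Hence, for every loop $\beta$ in the neck which misses $\ell$,
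\begin{equation}\label{eq_pencil}
\wind(\pi_n\circ\beta,0)=\pm\lk(\beta,K).
\end{equation}
In particular, a loop in the neck which lies on a line other than $\ell$ does not link $K$.

By the compactness theorem \cite{BEHWZ,CM}, any sequence of lines $C_n$ subconverges, as $n\to\infty$, to a building $\B$ of genus zero. It has a top level in the completed cap, finitely many neck levels in $\R\times S^3$, and a possibly empty bottom level in the completed filling. The ends of consecutive levels match, and their actions are bounded by a constant $E$ which does not depend on the sequence. Call a sequence of heights $t_n$ \emph{deep} if $n-|t_n|\to\infty$. Given such a sequence, we pass to a subsequence and insert a level of trivial cylinders if necessary, so that the translates of $C_n$ by $-t_n$ converge to a (possibly empty) neck level.

By exactness, every nonconstant component in the cap meets $\ell_\infty$. Since $C_n\cdot\ell_\infty=1$, there is only one such component, the \emph{root}. Again by exactness, every other nonconstant component has a positive end. The components form a tree, and a tree has one edge fewer than it has vertices. So each component other than the root has exactly one positive end, and there are no nodes. The neck components are thus curves in our sense. An SFT limit of curves is a tree of curves for the same reason. Limits of lines and limits of unlinked curves have the following property.
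\begin{itemize}
\item[($*$)] A neck component which is not contained in $\R\times K$ is unlinked. A component with a negative end at a cover of $K$ is contained in $\R\times K$, or in $\ell$ if it lies in the cap.
\end{itemize}
The first assertion holds because isolated intersections and linking numbers persist under approximation. For the second, a negative end at $K^m$ which is not contained in $\R\times K$ has winding at least $m\rho(K)>m$. Its slices then link $K$ by \eqref{eq_link}, and so do the loops approximating them, which is impossible.

\begin{lem}\label{lem_nearK}
There is a neighborhood $\U$ of $K$ with the following property. If an unlinked curve meets $\R\times\U$ and its positive end has action at most $E$, then this end is at a cover of $K$.
\end{lem}

\begin{proof}
There are finitely many orbits of action at most $E$. If the lemma fails, there are unlinked curves $\tilde u_k$ with the same positive orbit, not a cover of $K$, and marked points whose images under $u_k$ tend to $K$. Their SFT limit has a component meeting $\R\times K$. By ($*$), this component lies in $\R\times K$. By ($*$) again, so does the component above it, and so on up to the top. This contradicts the choice of the positive orbit.
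\end{proof}

Let $Z$ be the union of the finitely many periodic orbits in $N$ with action at most $T$. We take $\U$ to be a closed tubular neighborhood of $K$ disjoint from $Z\cup\partial M$. We say that a limit $\B$ of lines is \emph{near $K$} if one of its neck components meets $\R\times\U$.

\begin{lem}\label{lem_building}
Let $\B$ be near $K$. Unless all its neck levels are the cylinder over $K$, the highest one which is not consists of a single unlinked curve $\tilde u$ in $\R\times N$ with positive end at $K$. Moreover:
\begin{itemize}
\item[(i)] The negative orbits of $\tilde u$, and the projections of all lower neck components, lie in $Z\cup\partial M$.
\item[(ii)] If $\tilde u$ has an end at an orbit $\gamma\subset Z$, then every lower neck level contains a trivial curve over the image of $\gamma$. If $\tilde u$ has no end in $Z$, then all lower neck components project into $\partial M$.
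\end{itemize}
\end{lem}

\begin{proof}
By ($*$) and Lemma \ref{lem_nearK}, some neck component has its positive end at a cover of $K$. Going up the tree with ($*$), we see that the root lies in $\ell$. It meets $\ell_\infty$ once, so it is simply covered and has a single negative end, at $K$. The highest neck level other than the cylinder over $K$ is therefore a single nontrivial curve $\tilde u$ with positive end at $K$. It is unlinked by ($*$), and it lies in $\R\times N$ by Lemma \ref{lem_shield}-(i).

Next we show, by induction from the bottom of the tree, that every orbit of $\B$ has $\rho>0$. For the components in the filling this is \eqref{eq_filling}. Suppose that all negative orbits of a neck component have $\rho>0$. If the component is trivial, its positive orbit also has $\rho>0$. If it is nontrivial, then $w_z\ge1$ at all negative ends by \eqref{eq_rho}, so $w_\infty\ge1$ by \eqref{eq_wind}, and the positive orbit has $\rho\ge1$. This completes the induction. It also shows that all neck components below an orbit with $\rho<1$ are trivial.

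The curve $\tilde u$ is unlinked, so it has $w_\infty=1$. Then \eqref{eq_wind} gives $w_z=1$ at each negative end. Thus every negative orbit $\gamma$ of $\tilde u$ lies in $M$ and satisfies $\rho(\gamma)\le1$ and $\A(\gamma)<T$. There are two cases. If $\gamma$ is a Lyapunov orbit, all neck components below it project into its sphere, by Lemma \ref{lem_shield}-(ii). Otherwise $\gamma\subset Z$ and $\lk(\gamma,K)=0$. Then $\rho(\gamma)<1$ by (H), and all neck components below $\gamma$ are trivial.
\end{proof}

We call $\tilde u$ the \emph{main curve} of $\B$. Let $t_n$ and $t_n'$ be deep sequences with $t_n-t_n'\to+\infty$, and let $Q\subset S^3$ be a compact set disjoint from $Z\cup\partial M$. Then
\begin{equation}\label{eq_disjoint}
\pi_n(\{t_n\}\times\partial\U)\cap\pi_n(\{t'_n\}\times Q)=\emptyset\qquad\text{for all large } n.
\end{equation}
Indeed, otherwise some sequence of lines meets both $\{t_n\}\times\partial\U$ and $\{t_n'\}\times Q$. Its limit is near $K$. The only neck component which can meet $\R\times\partial\U$ is the main curve, so this curve is the level at height $t_n$. A lower level then meets $\R\times Q$, contrary to Lemma \ref{lem_building}-(i).

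We shall combine \eqref{eq_disjoint} with an elementary remark. If $\Delta$ is a disk in the neck, then the intersection number of $\Delta$ with the line over $c\in S^2$ is a locally constant function of $c\in S^2\setminus\pi_n(\partial\Delta)$.

\begin{lem}\label{lem_noZ}
The main curve has no end in $Z$. Hence it is a page.
\end{lem}

\begin{proof}
Suppose that the lines $C_n$ converge to $\B$ and that the main curve has an end at $\gamma\subset Z$. Its projection runs from the interior of $\U$ to the exterior. So $C_n$ meets $\{t_n\}\times\partial\U$ for a deep sequence $t_n$ at the level of the main curve. Put $t'_n=(t_n-n)/2$. Let $\Delta\subset N$ be a small disk transverse to $\gamma$ which meets $Z$ only at its center. Let $d_n(c)$ be the intersection number of $\{t_n'\}\times\Delta$ with the line over $c$. By Lemma \ref{lem_building}, the level at height $t'_n$ meets the disk only in trivial curves over the image of $\gamma$, and there is at least one of these. Therefore $d_n(\pi_n(C_n))\ne0$ for large $n$ in a subsequence.

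Consider the compact connected sets
\[
X_n=\pi_n(\{t_n\}\times\partial\U),\qquad Y_n=\pi_n(\{t_n'\}\times\partial\Delta).
\]
They are disjoint for large $n$ by \eqref{eq_disjoint}. The torus $\partial\U$ contains a meridian of $K$, so $X_n$ separates $0$ from $\infty$ by \eqref{eq_pencil}. Hence there is a component $\Omega$ of $S^2\setminus X_n$ which contains $0$ or $\infty$ and misses $Y_n$. The set $\Omega\cup X_n$ is connected and misses $Y_n$, so $d_n$ is constant on it. The constant is zero, because the disk misses both $\ell$ and $\ell_\infty$. Since $\pi_n(C_n)\in X_n$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_nondeg}]
By Lemmas \ref{lem_building} and \ref{lem_noZ}, the neck components of a building near $K$ are, from top to bottom, cylinders over $K$, at most one page, and curves projecting into $\partial M$. In particular, the proof of \eqref{eq_disjoint} now applies to every compact set $Q\subset M\setminus\partial M$.

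Given $x\in N$, let $Q$ be a path in $M\setminus\partial M$ from a point of $K$ to $x$. Let $\Delta$ be a meridian disk of $\U$. Apply \eqref{eq_disjoint} with $t_n=n/2$ and $t_n'=0$. For large $n$, the intersection number of $\{n/2\}\times\Delta$ with the line through $(0,y)$ does not depend on $y\in Q$. For $y\in K$ the line is $\ell$, and the number is $\pm1$. Hence the line through $(0,x)$ meets $\{n/2\}\times\U$.

A limit of these lines is thus near $K$, and it has a neck component through $(0,x)$. Since $x\in N$, that component is a page.
\end{proof}

\subsection{Passing to the degenerate case}

Now let $\alpha$ be any contact form as in Theorem \ref{thm_main}, lifted to $S^3$. Let $\gamma\subset N$ be a periodic orbit, or the empty set. There are nondegenerate forms $\alpha_k=f_k\alpha\to\alpha$ in $C^\infty$ with $f_k=1$ and $df_k=0$ along $\partial M\cup K\cup\gamma$. This is the usual construction, see \cite[Section 6]{HWZ4}. One first adjusts the Hessian of $f_k$ along $K$ and $\gamma$ to make all their iterates nondegenerate. Every other orbit either covers a Lyapunov orbit, and is hyperbolic, or leaves $\partial M\cup K\cup\gamma$, and becomes nondegenerate after a generic perturbation which is flat along this set.

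Let $J_k$ be adapted to $\alpha_k$ and equal to $J$ on $\xi$. Then $J_k=J$ over $\partial M\cup K$. For large $k$, the pair $(\alpha_k,J_k)$ satisfies our standing assumptions with the same $M$, $K$ and $T$.

\begin{lem}\label{lem_linked}
The form $\alpha_k$ satisfies {\rm(H)} for large $k$. Moreover, every periodic orbit of $\alpha$ in $N$ has positive linking number with $K$.
\end{lem}

\begin{proof}
Suppose that orbits $\gamma_k\subset N$ of $\alpha_k$ violate (H). They subconverge to an orbit of $\alpha$ in $M$ with $\rho=1$ and action at most $T$. The limit does not cover $K$, since $\rho(K)>1$. It does not cover a Lyapunov orbit, since a hyperbolic orbit has a unique continuation, which here is the orbit itself. So it lies in $N$ and does not link $K$, contrary to (H).

Given an orbit $\gamma\subset N$ of $\alpha$, choose the forms $\alpha_k$ to preserve it. By Proposition \ref{prop_nondeg}, some page of $\alpha_k$ meets $\R\times\gamma$. The orbit $\gamma$ misses $\partial M$, so it links no Lyapunov orbit. By \eqref{eq_int}, the intersection number of the page with $\R\times\gamma$ is $\lk(K,\gamma)$, which is therefore positive.
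\end{proof}

Let $\tilde u_k=(a_k,u_k)$ be pages, either for $(\alpha_k,J_k)$ or all for $(\alpha,J)$. In the second case we set $\alpha_k=\alpha$. Let $\nu_k$ be the measure on $\C$ formed by $u_k^*d\alpha_k$ and one atom at each negative puncture, with weight equal to the action there. It has total mass $T$, and $\nu_k(D)=\int_{\partial D}u_k^*\alpha_k$ for every disk $D$ whose boundary avoids the punctures.

Given points $z_k$ in the domains, we \emph{normalize at $z_k$} as follows. We translate $\tilde u_k$ and precompose it with $z\mapsto z_k+r_kz$, $r_k>0$, so that the closed unit disk $\D$ contains no puncture and
\[
a_k(0)=0,\qquad \max_{\D}|\nabla\tilde u_k|=1.
\]
Such an $r_k$ exists because $r\max_{|z-z_k|\le r}|\nabla\tilde u_k|$ increases continuously from $0$ to $\infty$ on the interval of radii for which the disk contains no puncture.

\begin{lem}\label{lem_rescale}
Suppose that $u_k(z_k)\to x\in M$, and normalize at $z_k$. Along a subsequence, $\nu_k$ converges vaguely to a measure $\nu$, and $\tilde u_k$ converges in $C^\infty_{\rm loc}(\C\setminus\Gamma)$ to a curve $\tilde v$ with $\tilde v(0)=(0,x)$. The action of $\tilde v$ is $\nu(\{z\})$ at $z\in\Gamma$ and $\nu(\C)\le T$ at $\infty$. If $x\in N$, then $\tilde v$ is a page for $(\alpha,J)$.
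\end{lem}

\begin{proof}
Pass to a subsequence with $\nu_k\to\nu$. Let $\sigma>0$ be the least period of $\alpha$, and let $\Gamma$ be the finite set of atoms of $\nu$ with mass at least $\sigma$. It misses the open unit disk. Punctures can only accumulate on $\Gamma\cup\{\infty\}$. The gradients are locally bounded on $\C\setminus\Gamma$, because blow-up produces a finite energy plane \cite{Ho}, whose $d\alpha$-area is at least $\sigma$. So a subsequence converges to a finite energy map $\tilde v$. It is nonconstant, by the normalization if $\Gamma=\emptyset$, and by the identity $\int_{\partial D}v^*\alpha=\nu(D)$ otherwise. The same identity gives the signs and the actions of the punctures.

Let $x\in N$. The set $\R\times(K\cup\partial M)$ is a union of holomorphic curves, and the $\tilde u_k$ miss it. By stability of intersections $\tilde v$ misses it too, so $\tilde v$ is an unlinked curve in $\R\times N$. By Lemma \ref{lem_linked}, none of its asymptotic limits lies in $N$. Since ends are connected, each end is at a cover of $K$ or of a Lyapunov orbit. Lemma \ref{lem_shield}-(ii) and the bound $\nu(\C)\le T$ show that the positive end is at $K$. As $\tilde v$ is nontrivial, its negative ends have action less than $T$, so they do not cover $K$.
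\end{proof}

Proposition \ref{prop_nondeg} and Lemmas \ref{lem_linked} and \ref{lem_rescale} show that \emph{every point of $N$ lies on the projection of a page for $(\alpha,J)$.}

\subsection{The foliation}\label{sec_foliation}

By a \emph{leaf} we mean the image of a page, a translate of a plane over a hemisphere, or the cylinder over $K$ or over a Lyapunov orbit. By Proposition \ref{prop_pages} and the previous subsection, the leaves are embedded and partition $\R\times M$. It remains to see that they vary continuously.

\begin{lem}\label{lem_cont}
Let $\tilde u_k$ be pages for $(\alpha,J)$ with $u_k(z_k)\to x\in M$. Then the limit $\tilde v$ in Lemma \ref{lem_rescale} is an embedding onto the leaf through $(0,x)$. If $x$ lies in a boundary sphere $\Sh$, then some page has an end at the Lyapunov orbit $P$ of $\Sh$.
\end{lem}

\begin{proof}
The case $x\in N$ is known. If $x\notin N$, then the $\tilde u_k$ miss the leaf through $(0,x)$, so $\tilde v$ is a branched cover of this leaf by stability of intersections. For $x\in K$ the degree is one, since the action is at most $T$.

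Before treating $x\in\Sh$, we make an observation about an arbitrary sequence of pages. Every page crosses a fixed torus in $N$ around $K$. Normalizing at such crossings, we may assume that $\tilde u_k$ converges to a page $\tilde w:\C\setminus\Gamma\to\R\times N$. The limit measure $\nu$ has mass $T$, so no mass of $\nu_k$ escapes to infinity. We claim that, in these coordinates,
\begin{equation}\label{eq_tight}
\text{if $z_k'\to z\in\Gamma\cup\{\infty\}$, then $u_k(z_k')$ has no accumulation point in $N$.}
\end{equation}
Otherwise, normalizing at $z'_k$ with radii $r_k'$ gives a page in the limit. If $z\in\Gamma$, then $r_k'\to0$, because $z$ is an atom of $\nu$. The new limit then has action at most $\nu(\{z\})<T$, so it is not a page. If $z=\infty$, then along a subsequence the new coordinates send all fixed disks to infinity, or shrink them to one point. The new limit then has zero $d\alpha$-area, so again it is not a page. This proves \eqref{eq_tight}.

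By \eqref{eq_tight}, for large $k$ the map $u_k$ sends a small neighborhood of each $z\in\Gamma\cup\{\infty\}$ close to $K\cup\partial M$. By connectedness, the image stays close to the component which contains the orbit of $\tilde w$ at $z$. Hence, if $x\in\Sh$, then $z_k$ subconverges to a puncture $z$ of $\tilde w$ at $P$. As above, the action of $\tilde v$ is at most $\nu(\{z\})=\A(P)$, so its degree is one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}-(i)]
Fix $y\in\R\times M$, a small disk $D$ around $y$ in its leaf, and a product neighborhood $D\times D'$ in $\R\times S^3$. The leaf through a nearby point $y'\in\R\times M$ contains a graph over $D$ through $y'$, and this graph depends continuously on $y'$ in $C^\infty$. Along sequences of pages this is Lemma \ref{lem_cont}. For the other leaves it is clear from Theorem \ref{thm_asymp}. The graphs are disjoint or equal, so labelling them by their intersection with $\{y\}\times D'$ gives a foliation chart. The same argument applies to the projected leaves away from the binding. All energies are bounded by $T$ or by the action of a Lyapunov orbit. By Lemma \ref{lem_cont} and Proposition \ref{prop_pages}-(iii), each Lyapunov orbit receives exactly one end of exactly one projected page.

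Suppose that $x_k$ and $x_k'$ lie on the same projected page and converge to $x,x'\in N$. By \eqref{eq_tight}, $x$ and $x'$ lie on the same projected page. If $x=x'$, then $x_k$ and $x'_k$ eventually lie on the same plaque. So the leaf space of $N$ is a Hausdorff one-manifold. It is connected, and it is compact because every page crosses a fixed torus. Thus it is a circle.

The group $\Z_p$ permutes the leaves. Suppose that an element $g\ne1$ preserves a projected page. By Proposition \ref{prop_pages}-(ii), $g$ induces a finite order automorphism of $\C\setminus\Gamma$ fixing the end $\infty$, which is a rotation of $\C$. Its center is not in $\C\setminus\Gamma$, since $g$ acts freely on $S^3$. It is not in $\Gamma$, since $g$ moves every boundary sphere. This contradiction shows that $\Z_p$ acts freely on the circle of pages. Hence the projected pages descend to embedded surfaces in $\M$, which again form a circle, and each $P_{2,j}$ receives exactly one end. All conditions of Definition \ref{def_fol} are met.
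\end{proof}

\subsection{Planes and cylinders}

\begin{proof}[Proof of Theorem \ref{thm_main}-(ii)]
This is the standard transversality argument of \cite{HWZ3,Dr}. Let $O$ be an open neighborhood of a small torus around $P_3$, with closure in $\M\setminus(\partial\M\cup P_3)$. Consider the adapted structures $J'$ on $\R\times L(p,q)$ which equal $J$ outside $\R\times O$. Everything proved so far applies to each $J'$. In particular, every page $\tilde u$ for $J'$, viewed in $\R\times L(p,q)$, has an embedded projection which is transverse to $\mathcal R$ and meets $O$.

Since $\rho(K)>1$, there is $\delta<0$ lying strictly between the eigenvalues of $A_K$ with winding number $1$ and those with winding number $2$. The index of $K$ weighted by $\delta$ is $3$. By Lemma \ref{lem_decay}, all pages decay faster than $e^{\delta s}$ at their positive end. The curves near $\tilde u$ with the same orbits and this decay are the zeros of a smooth Fredholm map on a weighted space of sections of the normal bundle. This requires $\delta$ to lie outside the spectrum of $A_K$, but not that $K$ be nondegenerate; see \cite{HWZ3,Hr} and \cite[Section 4]{CHHL}. The linearization $L$ is a Cauchy--Riemann operator of index
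\[
3-2\,\#\Gamma-\chi(\C\setminus\Gamma)=2-\#\Gamma .
\]

A variation $Y$ of $J'|_\xi$ adds to the linearized equation the normal part of $Y\circ\pi\circ du\circ i$. The map $\pi\circ du$ is an isomorphism, $u$ is an embedding, and $\xi$ is complementary to the curve on the dense set where $da\ne0$. So this term can be any section supported near a suitable point of $u^{-1}(O)$. An element of the cokernel of $L$ which annihilates all such terms vanishes on an open set, and hence everywhere. The universal linearization is therefore onto.

By the Sard--Smale theorem, there are $J'$ arbitrarily $C^\infty$-close to $J$ for which $L$ is onto at every page. Translation gives a nonzero element of $\ker L$, so $2-\#\Gamma\ge1$. Every page is thus a plane or a cylinder. By part (i), exactly $l$ points of the circle of leaves are cylinders. This proves Theorem \ref{thm_main}, and with it Theorem \ref{thm_LS}.
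\end{proof}

\begin{thebibliography}{99}

\bibitem{BEHWZ} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki and E. Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003), 799--888.

\bibitem{CM} K. Cieliebak and K. Mohnke, \emph{Compactness for punctured holomorphic curves}, J. Symplectic Geom. 3 (2005), 589--654.

\bibitem{CHHL} D. Cristofaro-Gardiner, U. Hryniewicz, M. Hutchings and H. Liu, \emph{Proof of Hofer--Wysocki--Zehnder's two or infinity conjecture}, arXiv:2310.07636.

\bibitem{dPHKS} N. de Paulo, U. Hryniewicz, S. Kim and P. A. S. Salom\~ao, \emph{Genus zero transverse foliations for weakly convex Reeb flows on the tight $3$-sphere}, arXiv:2206.12856.

\bibitem{dPS} N. de Paulo and P. A. S. Salom\~ao, \emph{Systems of transversal sections near critical energy levels of Hamiltonian systems in $\R^4$}, Mem. Amer. Math. Soc. 252 (2018), no. 1202.

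\bibitem{Dr} D. Dragnev, \emph{Fredholm theory and transversality for noncompact pseudoholomorphic maps in symplectizations}, Comm. Pure Appl. Math. 57 (2004), 726--763.

\bibitem{El} Y. Eliashberg, \emph{Legendrian and transversal knots in tight contact $3$-manifolds}, in Topological Methods in Modern Mathematics, Publish or Perish, 1993, 171--193.

\bibitem{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem{Ho} H. Hofer, \emph{Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three}, Invent. Math. 114 (1993), 515--563.

\bibitem{HWZ1} H. Hofer, K. Wysocki and E. Zehnder, \emph{Properties of pseudoholomorphic curves in symplectisations I: Asymptotics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996), 337--379.

\bibitem{HWZ2} H. Hofer, K. Wysocki and E. Zehnder, \emph{Properties of pseudo-holomorphic curves in symplectisations II: Embedding controls and algebraic invariants}, Geom. Funct. Anal. 5 (1995), 270--328.

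\bibitem{HWZ3} H. Hofer, K. Wysocki and E. Zehnder, \emph{Properties of pseudoholomorphic curves in symplectizations III: Fredholm theory}, in Topics in Nonlinear Analysis, Birkh\"auser, 1999, 381--475.

\bibitem{HWZ4} H. Hofer, K. Wysocki and E. Zehnder, \emph{The dynamics on three-dimensional strictly convex energy surfaces}, Ann. of Math. 148 (1998), 197--289.

\bibitem{HWZ5} H. Hofer, K. Wysocki and E. Zehnder, \emph{Finite energy foliations of tight three-spheres and Hamiltonian dynamics}, Ann. of Math. 157 (2003), 125--255.

\bibitem{Hr} U. Hryniewicz, \emph{Fast finite-energy planes in symplectizations and applications}, Trans. Amer. Math. Soc. 364 (2012), 1859--1931.

\bibitem{HLS} U. Hryniewicz, J. Licata and P. A. S. Salom\~ao, \emph{A dynamical characterization of universally tight lens spaces}, Proc. London Math. Soc. 110 (2015), 213--269.

\bibitem{HS} U. Hryniewicz and P. A. S. Salom\~ao, \emph{On the existence of disk-like global sections for Reeb flows on the tight $3$-sphere}, Duke Math. J. 160 (2011), 415--465.

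\bibitem{HSW} U. Hryniewicz, P. A. S. Salom\~ao and K. Wysocki, \emph{Genus zero global surfaces of section for Reeb flows and a result of Birkhoff}, arXiv:1912.01078.

\bibitem{LS} L. Liu and P. A. S. Salom\~ao, \emph{Finite energy foliations and global dynamics in the restricted three-body problem}, arXiv:2506.17867.

\bibitem{LS2} L. Liu and P. A. S. Salom\~ao, \emph{Birkhoff conjecture and finite energy foliations in Hill's lunar problem}, arXiv:2606.12912.

\bibitem{LS3} L. Liu and P. A. S. Salom\~ao, \emph{The dynamics through the first two Lagrange necks in the small-mass restricted three-body problem}, arXiv:2611.09034.

\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{Si} R. Siefring, \emph{Relative asymptotic behavior of pseudoholomorphic half-cylinders}, Comm. Pure Appl. Math. 61 (2008), 1631--1684.

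\bibitem{Sik} J.-C. Sikorav, \emph{Dual elliptic structures on $\C P^2$}, arXiv:math/0008234.

\bibitem{We} C. Wendl, \emph{Lectures on Symplectic Field Theory}, arXiv:1612.01009.

\end{thebibliography}

\end{document}
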